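\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Affine geometry on tori]{A short proof of the fundamental theorem of affine geometry on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shulkin and van Limbeek proved that for $n\geq 2$, every bijection of the $n$-torus that carries lines onto lines is affine. We give a short elementary proof, which treats all dimensions at once and needs only injectivity. The main point is that for almost every pair of points, the reflection of one point in the other is determined by incidences with lines.
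\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Main result}
A \emph{line} in the torus $T=\bbR^n/\bbZ^n$ is the image of an affine line of $\bbR^n$. A map $f$ \emph{maps lines to lines} if the set $f(\ell)$ is a line whenever $\ell$ is one. For $n\geq 2$, the bijections of $\bbR^n$ with this property are affine. This is the Fundamental Theorem of Affine Geometry (FTAG), which originates with von Staudt \cite{staudt}. It has counterparts in spherical and hyperbolic geometry \cite{jeffers}, and for maps that are not assumed injective \cite{cp}.

Shulkin and van Limbeek \cite{svl} asked whether FTAG holds on every affine manifold of dimension at least two, and they proved that it holds on $T$. We give a short proof of their theorem, with bijectivity weakened to injectivity:

\begin{thm}\label{thm:main}
Let $n\geq 2$, and let $f:T\to T$ be an injection that maps lines to lines. Then $f$ is affine. More precisely, $f$ is induced by a map $v\mapsto Av+b$ with $A\in\GL_n(\bbZ)$ and $b\in\bbR^n$.
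\end{thm}

Conversely, it is clear that every map of this form is a bijection that maps lines to lines.

\begin{rmk}
Neither continuity nor measurability of $f$ is assumed. We also never need to know that $f^{-1}$ maps lines to lines.
\end{rmk}

The only earlier proof we know is that of \cite{svl}. It first shows that rational subtori are preserved. It then uses intersection numbers to determine $f$ on the rational points of the $2$-torus, extends this to the remaining points, and ends with an induction on $n$. The proof below needs no subtori, intersection numbers or induction, and it quotes no result of \cite{svl}.

Several of our ideas have precedents. The closest is in the work of Dickmann, Lideros and Narayanan \cite[Section 4.1]{dln}, who call the intersection of all geodesics through given points a \emph{guaranteed set}. They observe that on the cylinder $S^1\times\bbR$, the guaranteed set of two points at different heights is an arithmetic progression, and they exploit the fact that $\bbZ$ has only two generators. Their classification for the cylinder then invokes the theorem of \cite{svl}. Our Lemma \ref{lem:cyclic} is a torus analogue of their observation, and we use it to prove that theorem itself. Recovering an element of infinite order up to sign from the subgroups containing it is also familiar from the study of subgroup lattices \cite{baer}. The removal of exceptional null sets in Section \ref{sec:add} is in the spirit of de Bruijn \cite{debruijn} and Jurkat \cite{jurkat}. Finally, \cite[Section 4]{svl} already lifts an automorphism of the circle to a field automorphism of $\bbR$, and our last paragraph is the classical ending of the proof of FTAG (see \cite{artin,darboux}).

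\subsection{Outline of the proof}
Two points of $T$ are joined by many lines. For a generic point $x$, the lines joining $0$ to $x$ have only the multiples of $x$ in common. Hence $-x$ is the only other point that lies on the same lines through $0$ as $x$. In Section \ref{sec:refl}, we deduce that $f$ respects almost all point reflections. A translation is a product of two point reflections in many ways, and in Section \ref{sec:add} this shows that $f-f(0)$ is a group homomorphism. In Section \ref{sec:end}, we lift this homomorphism to $\bbR^n$ and show that the lift is linear.

\subsection{Notation}
Throughout, $n$ and $f$ are as in Theorem \ref{thm:main}. As in \cite{svl}, square brackets denote the image in $T$ of a vector or subset of $\bbR^n$. The lines through $0$ are the sets $[\bbR v]$ with $v\neq 0$; in particular, they are subgroups of $T$. The standard basis of $\bbR^n$ is $e_1,\dots,e_n$, and ``almost every'' refers to Lebesgue measure.

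\section{Point reflections are preserved}
\label{sec:refl}

\begin{dfn}
A point $[v]\in T$ is \emph{generic} if the first two coordinates $v_1,v_2$ of $v$ are algebraically independent over $\bbQ$.
\end{dfn}

This does not depend on the lift $v$. A generic point has infinite order, and its nonzero integer multiples are generic. Almost every point is generic, since there are countably many nonzero polynomials over $\bbQ$ and each vanishes only on a null set.

The reflection of $a$ in $m$ is the point $2m-a$. In this section we prove:

\begin{prop}\label{prop:refl}
Fix $a\in T$. Then for almost every $m\in T$,
\begin{equation}\label{eq:refl}
f(a)+f(2m-a)=2f(m).
\end{equation}
\end{prop}

The proof rests on the following fact about lines.

\begin{lem}\label{lem:cyclic}
Let $x\in T$ be generic, and let $y\in T$.
\begin{enumerate}
\item[(i)] If $y$ lies on every line through $0$ and $x$, then $y\in\bbZ x$.
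\item[(ii)] If $x$ and $y$ lie on exactly the same lines through $0$, then $y=\pm x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $x=[v]$. The three lines $[\bbR v]$, $[\bbR(v+e_1)]$ and $[\bbR(v+e_2)]$ contain $0$ and $x$, so they contain $y$. Using the first two, write $y=[tv]=[s(v+e_1)]$ with $s,t\in\bbR$. Comparing coordinates, we see that $p:=(t-s)v_2$ and $q:=s-(t-s)v_1$ are integers. Eliminating $s$ gives
\[
t=q+p\,\frac{v_1+1}{v_2}.
\]
In the same way, the third line gives $t=q'+p'(v_2+1)/v_1$ for some $p',q'\in\bbZ$. Therefore
\[
p\,(v_1^2+v_1)-p'(v_2^2+v_2)+(q-q')\,v_1v_2=0.
\]
Algebraic independence forces $p=0$. So $t=q$ and $y=qx$.

(ii) By (i), $y=kx$ for some $k\in\bbZ$. The line $[\bbR e_1]$ misses $x$, hence misses $y$, so $k\neq 0$ and $y$ is generic. Applying (i) with $x$ and $y$ exchanged gives $x=ly=lkx$ for some $l\in\bbZ$. As $x$ has infinite order, $k=\pm1$.
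\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:refl}]
Since $f$ is injective, at most $2^n$ points $m$ satisfy $2f(m)=2f(a)$. So for almost every $m$, the point $x:=a-m$ is generic and $2f(m)\neq 2f(a)$. Fix such an $m$, and set
\[
g(z):=f(m+z)-f(m).
\]
Then $g$ is injective, and it maps each line through $0$ onto a line through $0$, which is a subgroup. Applying this to a line through $0$ and $x$, we find a point $y$ with $g(y)=-g(x)$. For every line $\ell$ through $0$, we have
\[
x\in\ell\iff g(x)\in g(\ell)\iff -g(x)\in g(\ell)\iff y\in\ell.
\]
By Lemma \ref{lem:cyclic}(ii), $y=\pm x$. Since $2g(x)=2f(a)-2f(m)\neq0$, we cannot have $y=x$. Hence $g(-x)=-g(x)$, which is \eqref{eq:refl}.
\end{proof}

\section{Additivity on the torus}
\label{sec:add}

We now compose two reflections to obtain an identity with no exceptional set.

\begin{prop}\label{prop:add}
For all $a,b\in T$, we have $f(a+b)-f(b)=f(a)-f(0)$.
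\end{prop}

\begin{proof}
Choose $c\in T$ with $2c=b$. Apply Proposition \ref{prop:refl} to the points $0$ and $a$ with center $m$, and to the points $b$ and $a+b$ with center $m+c$. Each of the four applications excludes only a null set of $m$, so there is an $m$ for which
\begin{alignat*}{2}
f(0)+f(2m)&=2f(m)&&=f(a)+f(2m-a),\\
f(b)+f(2m)&=2f(m+c)&&=f(a+b)+f(2m-a).
\end{alignat*}
Thus $f(a)-f(0)$ and $f(a+b)-f(b)$ both equal $f(2m)-f(2m-a)$.
\end{proof}

\section{Lifting to Euclidean space: End of the proof}
\label{sec:end}

After composing with a translation, we may assume that $f(0)=0$. By Proposition \ref{prop:add}, $f$ is then an injective group homomorphism. It remains to show that $f$ is induced by a linear map.

\begin{claim}\label{claim:lift}
There is an additive map $F:\bbR^n\to\bbR^n$ with $[F(v)]=f([v])$ for all $v\in\bbR^n$.
\end{claim}

\begin{proof}
For $u\neq0$, either the projection $\bbR u\to[\bbR u]$ is an isomorphism, or $[\bbR u]$ is a circle and so has torsion. The second case occurs only when $u$ is proportional to an integer vector. As $n\geq2$, the remaining vectors are dense, so we can choose a basis $u_1,\dots,u_n$ of $\bbR^n$ with every $[\bbR u_i]$ torsion-free.

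Write $f([\bbR u_i])=[\bbR w_i]$. This group is torsion-free because $f$ is an injective homomorphism, so the projection $\bbR w_i\to[\bbR w_i]$ is an isomorphism. Define $F$ on $\bbR u_i$ as the composition
\[
\bbR u_i\longrightarrow[\bbR u_i]\overset{f}{\longrightarrow}[\bbR w_i]\overset{\cong}{\longrightarrow}\bbR w_i,
\]
and extend additively to $\bbR^n=\bigoplus_i\bbR u_i$. The homomorphisms $v\mapsto[F(v)]$ and $v\mapsto f([v])$ agree on each summand, hence everywhere.
\end{proof}

\begin{claim}\label{claim:lines}
The map $F$ is injective, and $F(\bbR v)=\bbR F(v)$ for every $v\neq0$.
\end{claim}

\begin{proof}
First note that if $V,W\subseteq\bbR^n$ are $\bbQ$-subspaces with $[V]=[W]$, then $V=W$. Indeed, $(V+W)/W$ is a $\bbQ$-vector space contained in the finitely generated abelian group $(\bbZ^n+W)/W$, so it is zero. Thus $V\subseteq W$, and by symmetry $W\subseteq V$.

Being additive, $F$ is $\bbQ$-linear, so this applies to $\ker F$ and to $F(\bbR v)$. Injectivity of $f$ gives $[\ker F]=\{0\}$, and hence $\ker F=\{0\}$. For $v\neq0$ we have $[F(\bbR v)]=f([\bbR v])=[\bbR w]$ for some $w\neq 0$, and hence $F(\bbR v)=\bbR w$. This line contains $F(v)\neq0$, so it is $\bbR F(v)$.
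\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Claim \ref{claim:lines}, for each $v\neq0$ there is a function $\sigma_v:\bbR\to\bbR$ with $F(tv)=\sigma_v(t)F(v)$. If $u$ and $v$ are linearly independent, then so are $F(u)$ and $F(v)$, since $\bbR F(u)\cap\bbR F(v)=F(\bbR u\cap\bbR v)=\{0\}$. In that case the identity
\[
\sigma_{u+v}(t)\bigl(F(u)+F(v)\bigr)=F(tu+tv)=\sigma_u(t)F(u)+\sigma_v(t)F(v)
\]
shows that $\sigma_u=\sigma_v$. Two proportional vectors can be compared with a third vector independent of both, so all the $\sigma_v$ equal one function $\sigma$. It is additive, $\sigma(1)=1$, and computing $F(stv)$ in two ways gives $\sigma(st)=\sigma(s)\sigma(t)$. So $\sigma$ fixes $\bbQ$ pointwise, and it is nondecreasing because it sends squares to squares. Therefore $\sigma$ is the identity, and $F$ is an invertible linear map $A$. Finally, $f$ has trivial kernel, so $Av\in\bbZ^n$ if and only if $v\in\bbZ^n$. Hence $A\in\GL_n(\bbZ)$.
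\end{proof}

\begin{thebibliography}{DLN25}

\bibitem[Art57]{artin}
E.~Artin.
\newblock {\em Geometric algebra}.
\newblock Interscience, New York, 1957.

\bibitem[Bae39]{baer}
R.~Baer.
\newblock The significance of the system of subgroups for the structure of the group.
\newblock {\em Amer. J. Math.}, 61:1--44, 1939.

\bibitem[Bru66]{debruijn}
N.~G. de~Bruijn.
\newblock On almost additive functions.
\newblock {\em Colloq. Math.}, 15:59--63, 1966.

\bibitem[CP99]{cp}
A.~Chubarev and I.~Pinelis.
\newblock Fundamental theorem of geometry without the $1$-to-$1$ assumption.
\newblock {\em Proc. Amer. Math. Soc.}, 127(9):2735--2744, 1999.

\bibitem[Dar80]{darboux}
G.~Darboux.
\newblock Sur le th\'eor\`eme fondamental de la g\'eom\'etrie projective.
\newblock {\em Math. Ann.}, 17:55--61, 1880.

\bibitem[DLN25]{dln}
R.~Dickmann, P.~Lideros, and A.~Narayanan.
\newblock Geodesic-preserving bijections of the Thurston geometries.
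\newblock Preprint, arXiv:2510.25585, 2025.

\bibitem[Jef00]{jeffers}
J.~Jeffers.
\newblock Lost theorems of geometry.
\newblock {\em Amer. Math. Monthly}, 107(9):800--812, 2000.

\bibitem[Jur65]{jurkat}
W.~B. Jurkat.
\newblock On Cauchy's functional equation.
\newblock {\em Proc. Amer. Math. Soc.}, 16:683--686, 1965.

\bibitem[Sta47]{staudt}
K.~G.~C. von Staudt.
\newblock {\em Geometrie der Lage}.
\newblock F. Korn, N\"urnberg, 1847.

\bibitem[SvL17]{svl}
J.~Shulkin and W.~van Limbeek.
\newblock The fundamental theorem of affine geometry on tori.
\newblock {\em New York J. Math.}, 23:631--654, 2017. arXiv:1612.05819.

\end{thebibliography}

\end{document}
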